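# Asymptotic positivity of monomial characteristic numbers of Hilbert schemes of points on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the characteristic numbers of the Hilbert schemes of points on a K3 surface given by monomial symmetric functions in the negated squares of the Chern roots. For any fixed number of parts we determine their asymptotics. We prove that they are positive for all large multiples of any given partition, and for all partitions with that number of parts outside a set of density zero.

## 1. Introduction

Let $X^{[n]}$ be the Hilbert scheme of $n$ points on a smooth projective surface $X$. Ellingsrud, Göttsche and Lehn [EGL] showed that the Chern numbers of $X^{[n]}$ depend only on those of $X$, so that they can be computed by torus localization. The resulting sums have large cancellations and do not reveal the sign of the answer. For K3 surfaces all the computed Chern numbers are positive. Nieper-Wißkirchen [Nie] found the same for generalized Kummer varieties, and asked whether it holds for every compact hyperkähler manifold.

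Hitchin and Sawon [HS] and Jiang [Jia] proved positivity results on all such manifolds for classes derived from the Todd class. Oberdieck, Song and Voisin [OSV, Section 4] added a second question: do the Chern character numbers in dimension $2n$ have sign $(-1)^n$? They answered it for generalized Kummer varieties, and computed $\int_{X^{[n]}}\operatorname{ch}_{2n}$ for a K3 surface $X$. Generating series for certain other Chern character numbers of Hilbert schemes appear in the recent preprint [HCQ].

The two questions have a common strengthening. From now on $X$ is a K3 surface. Write the Chern roots of $X^{[n]}$ as $\pm x_1,\dots,\pm x_n$ and put $y_i=-x_i^2$. Then $c_{2j}$ is the $j$-th elementary symmetric function of the $y_i$, and their $j$-th power sum is
$$p_j=(-1)^j(2j)!\operatorname{ch}_{2j}/2 .$$
For a sequence $k=(k_1,\dots,k_r)$ of positive integers with sum $|k|=n$, put
$$M(k)=\int_{X^{[n]}}\ \sum_{i_1,\dots,i_r\ \text{distinct}} y_{i_1}^{k_1}\cdots y_{i_r}^{k_r}.$$
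Every Chern number and every signed Chern character number is a nonnegative combination of the $M(k)$. So one would like to know whether $M(k)>0$. This holds for $r=1$ by [OSV] and for $r=n$ by Göttsche's formula [Got].

Our main result treats every fixed $r$. Let $\Delta_r=\{x\in\mathbb R_{\ge0}^r\mid \sum x_i=1\}$.

**Theorem 1.1.** *For each $r\ge1$ there is a continuous function $\Lambda_r\ge0$ on $\Delta_r$ such that*
$$M(k)=n^r\prod_{i=1}^r\binom{2k_i}{k_i}^2\cdot\big(\Lambda_r(k/n)+o(1)\big)$$
*uniformly in $k$ as $n=|k|\to\infty$. The zero set of $\Lambda_r$ has measure zero and contains no rational point. Consequently:*

*(i) $M(k)$ is eventually positive along every sequence for which $n\to\infty$ and $k/n$ tends to a rational point. In particular, for every $k$ we have $M(Nk)>0$ for all large $N$.*

*(ii) Among the partitions $k$ of $n$ with $r$ parts, the proportion with $M(k)>0$ tends to $1$.*

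This falls short of positivity for all $k$. We do not exclude irrational zeros of $\Lambda_r$. Also, Nieper-Wißkirchen's question involves monomials whose number of parts grows with $n$, and it is not settled here.

When the $k_i$ are comparable, $M(k)$ is an alternating sum of Chern character numbers of the same order of magnitude, so no single term decides the sign. The main idea is to obtain the sign from geometry. In Section 3 we construct K-theory classes on a compactified Jacobian fibration whose Fourier–Mukai transforms give effective cycles up to a known sign. This shows that certain weighted averages of the $M(k)$ are nonnegative. In Section 4 we expand products of Chern characters over graphs and find the leading terms. The averages then give $\Lambda_r\ge0$, and the transcendence of $\pi$ makes the inequality strict at rational points. Section 2 collects the results that we quote.

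The use of the singular fibres of a Lagrangian fibration to compute characteristic numbers goes back to Yau, Zaslow and Beauville [Bea], and to Sawon [Saw]. Our estimate of supports follows an argument of Mumford and Arinkin [Ar1, Ar2]. The passage from Hilbert schemes to random partitions follows Nekrasov and Okounkov [NO].

**Conventions:** We work over $\mathbb C$, and all dimensions are complex. Grothendieck groups and groups of cycles have complex coefficients. Implied constants in Section 4 depend only on $r$ unless otherwise indicated.

## 2. Results from [Ar2, Che, CKV, NS, OP]

This section sets up notation and states the known facts about compactified Jacobians and random partitions used later.

**Definition 2.1.** (i) For a partition $\rho$ of a finite set into blocks, put $\mu(\rho)=\prod_{I\in\rho}(-1)^{|I|-1}(|I|-1)!$. For a vector $k$ indexed by that set, put $k_I=\sum_{i\in I}k_i$ and $k_\rho=(k_I)_{I\in\rho}$.

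(ii) For $|k|=n$, put $P(k)=\int_{X^{[n]}}p_{k_1}\cdots p_{k_r}$.

For finitely many elements $\alpha_{i,e}$ of a commutative ring, Möbius inversion over the partitions of $\{1,\dots,r\}$ gives
$$\sum_{e_1,\dots,e_r\ \text{distinct}}\ \prod_i\alpha_{i,e_i}=\sum_\rho\mu(\rho)\prod_{I\in\rho}\Big(\sum_e\prod_{i\in I}\alpha_{i,e}\Big).\tag{2.2}$$
In particular,
$$M(k)=\sum_\rho\mu(\rho)P(k_\rho).\tag{2.3}$$

Let $n\ge2$, and let $(X,H)$ be a very general polarized K3 surface with $\operatorname{Pic}X=\mathbb ZH$ and $H^2=2n-2$. The curves $C_b$ in $B=|H|\cong\mathbb P^n$ are integral, with planar singularities and arithmetic genus $n$. Let $f:Y\to B$ be their relative compactified Jacobian of degree zero. Then $Y$ is a projective hyperkähler manifold deformation equivalent to $X^{[n]}$, and $f$ is a flat Lagrangian fibration [Muk, Yos]. The relative Jacobian $J\subset Y$ is a smooth group scheme over $B$ with connected fibres, and it acts on $Y$.

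Let $B_g\subset B$ be the locus of curves of geometric genus $g$, and let $U\subset B$ be the open set of curves with at most nodes. For an étale map $B'\to B$ we write $Y'=Y\times_BB'$.

**Theorem 2.4.** *(i) Let $\eta=f^*c_1(\mathcal O(1))$ and $j>0$. The product of $\eta^j$ with any polynomial in the Chern classes of $Y$ has integral zero.*

*(ii) Every component of $B_g$ has dimension $g$ and meets $U$.*

*(iii) Every $b\in U$ has an étale neighbourhood $B'$ with the following property. To each node $e$ of $C_b$ are attached a function $t_e$ on $B'$ and a smooth closed $J$-invariant subvariety $Z_e\subset Y'$ of codimension two. Near a point lying on $Z_e$ exactly for $e\in S$, there are analytic coordinates in which $f$ is the product of a linear projection with the maps $t_e=u_ev_e$, $e\in S$, and $Z_e=\{u_e=v_e=0\}$. The conormal bundle of $Z_e$ is the sum of two line bundles, spanned locally by $u_e$ and $v_e$.*

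*(iv) There is a coherent sheaf $\mathcal P$ on $Y\times_BY$, flat over both factors, which is the Poincaré bundle over the smooth curves. For $G\in Y_b$, its restriction $\mathcal P_G$ to $Y_b\times\{G\}$ is maximal Cohen–Macaulay, and $\mathcal L_G=\mathcal P_G|_{J_b}$ is a line bundle. The pullback of $\mathcal P_G$ under the action $J_b\times Y_b\to Y_b$ is $\mathcal L_G\boxtimes\mathcal P_G$. The pullback of $\mathcal L_G$ under an Abel map $C_b^{\rm sm}\to J_b$ is $G|_{C_b^{\rm sm}}$.*

Part (i) is Fujiki's relation [Fuj] for the isotropic class $\eta$. For part (ii), see [Che, Section 1 and Corollary 1.2].

In part (iii), $t_e$ is the smoothing parameter of the node $e$, and $Z_e$ is the locus of sheaves which are not locally free at that node. The normal form is the local deformation theory of [CKV, Section 3], together with the fact that the nodes can be smoothed independently in $|H|$. At a point of $Z_e$, the completed stalk at the node is a sum $G_1\oplus G_2$ of modules supported on the two branches. The two coordinate axes are $\operatorname{Ext}^1(G_1,G_2)$ and $\operatorname{Ext}^1(G_2,G_1)$. So they are distinguished globally once the branches are labelled over $B'$.

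Part (iv) is due to Arinkin [Ar2, Theorem A and Section 6]. See [ADM] for this particular family.

For an integer partition $\lambda$, define $\tau_b(\lambda)$ by the Laurent expansion
$$\mathbf e_\lambda(z)=\sum_{i\ge1}e^{z(\lambda_i-i+1/2)}=\sum_{b\ge-2}\tau_b(\lambda)z^{b+1}.\tag{2.5}$$
Thus $\tau_{-2}=1$ and $\tau_{-1}=0$. Give $\lambda$ the probability $e^{-q}q^{|\lambda|}\prod_{\square\in\lambda}h(\square)^{-2}$, where $h(\square)$ is the hook length. Let $\kappa$ denote joint cumulants for this measure, regarded as power series in $q$. Put
$$w(b)=\frac1{\lfloor b/2\rfloor!\,\lceil b/2\rceil!}\quad(b\ge0),\qquad w(-1)=0,\qquad w(-2)=1 .$$
For $g\in\{0,1\}$ and $m\ge1$, define homogeneous functions of degree $3g-3+m$ by
$$W_{0,m}(b)=\Big(\sum_i \frac{b_i}2\Big)^{m-3},\qquad W_{1,m}(b)=2\int_{\overline{\mathcal M}_{1,m}}\prod_i\frac1{1-b_i\psi_i/2}.$$
Directly for $g=0$, and by the string equation for $g=1$,
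$$W_{g,m+1}(b,0)=\Big(\sum_i\frac{b_i}2\Big)W_{g,m}(b).\tag{2.6}$$

**Theorem 2.7.** *For $b=(b_1,\dots,b_m)$ with $b_i\ge0$, we have*
$$\kappa(\tau_{b_1},\dots,\tau_{b_m})=\prod_iw(b_i)\sum_{g\ge0}Q_g(b)\,q^{1-g+\sum b_i/2},$$
*where $Q_g(b)=0$ if $\sum b_i$ is odd. Suppose that $\sum b_i$ is even.*

*(i) If $m\le2$, then $Q_0(b)=(1+\sum b_i/2)^{m-3}$.*

*(ii) If $g\in\{0,1\}$ and $2g-2+m>0$, then on each class of $b$ modulo $2$ the function $Q_g$ is a polynomial with top homogeneous part $W_{g,m}$.*

Indeed, by [OP] these cumulants are the generating series of the connected stationary Gromov–Witten invariants of $\mathbb P^1$. Part (ii) is [NS, Theorem 2], and part (i) consists of the two exceptional cases given there. The formula for $\kappa$ extends to all $b_i\ge-2$ if we put $Q_0(-2)=1$ and $Q_g(b)=0$ in all other cases with a negative entry.

## 3. An inequality for the monomial numbers

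In this section we prove an inequality valid for every $n\ge2$. Fix $1\le r\le n$ and put $d=n-r$.

Let $K(B')$ be the Grothendieck group of $J$-equivariant coherent sheaves on $Y'$. The action is flat, so Tor sheaves of equivariant sheaves are equivariant. Since $Y'$ is smooth, their alternating sum makes $K(B')$ a commutative ring. Following Atiyah [Ati], define
$$\psi^j[\mathcal F]=\sum_i(-1)^i\sum_{\zeta^j=1}\zeta\,\big[\mathcal Tor_i(\mathcal F,\dots,\mathcal F)_\zeta\big].$$
Here there are $j$ copies of $\mathcal F$, and the subscript denotes an eigensheaf of the cyclic permutation. This operation is additive. Indeed, an extension induces a filtration of the derived tensor power, and the cycle permutes the mixed graded pieces without fixing any of them. After forgetting the action, $\psi^j$ is the usual Adams operation.

**Definition 3.1.** (i) Let $E=[\Omega_{Y/B}]-[f^*T_B]\in K(B)$. For a Laurent polynomial $F(\ell)=\sum_{j>0}c_j(\ell^j+\ell^{-j}-2)$, put $\Psi(F)=\sum_jc_j\psi^j(E)$.

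(ii) For an integer $a$, let $F_a=(2-\ell-\ell^{-1})(\ell^a+\ell^{-a})$. For $a\in\mathbb Z^r$, put
$$\xi_a=\sum_\rho\mu(\rho)\prod_{I\in\rho}\Psi\Big(\prod_{i\in I}F_{a_i}\Big)\in K(B).$$

(iii) For a coherent sheaf $\mathcal F$ on $Y'$, put $\Phi(\mathcal F)=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*\mathcal F\otimes\mathcal P)$, where $\mathrm{pr}_1,\mathrm{pr}_2$ are the projections of $Y'\times_{B'}Y'$.

The first lemma will allow us to ignore all curves with singularities other than nodes.

**Lemma 3.2.** *If $\mathcal F$ is $J$-equivariant, then the support of $\Phi(\mathcal F)$ has dimension at most $n$. Its part over $B\setminus U$ has dimension less than $n$.*

*Proof.* Let $b$ lie over $B_g$. By Theorem 2.4 (ii), it suffices to show that $A=Y_b\cap\operatorname{Supp}\Phi(\mathcal F)$ has dimension at most $n-g$.

Let $G\in A$. The derived fibre of $\Phi(\mathcal F)$ at $G$ is $R\Gamma(Y',\mathcal F\otimes^L\mathcal P_G)$, and it is nonzero. So $V=H^i(Y_b,\mathcal T)\ne0$ for some $i$ and some $\mathcal T=\mathcal Tor_j(\mathcal F,\mathcal P_G)$. By equivariance, flat base change and Theorem 2.4 (iv), the pullback of $\mathcal T$ under the action $J_b\times Y_b\to Y_b$ is $\mathcal L_G\boxtimes\mathcal T$. Pushing forward to $J_b$ gives
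$$\mathcal O_{J_b}\otimes V\cong\mathcal L_G\otimes V .$$
Taking determinants shows that $\mathcal L_G$ is torsion. Hence $G|_{C_b^{\rm sm}}$ is a torsion line bundle.

Let $T\subset J_b$ be the subgroup of line bundles whose restriction to $C_b^{\rm sm}$ is torsion. On the normalization of $C_b$, some power of such a bundle is given by a divisor supported over the singular points. So $T$ has countable image in the Jacobian of the normalization, and $T$ is a countable union of varieties of dimension $n-g$.

By the previous paragraphs, each fibre of the action map $J_b\times A\to Y_b$ projects injectively into a coset of $T$. Therefore $n+\dim A\le n+(n-g)$. $\square$

For equivariant $\mathcal F$, let $\Gamma(\mathcal F)$ be the alternating sum of the $n$-dimensional cycles of the cohomology sheaves of $\Phi(\mathcal F)$. By Lemma 3.2, $\Gamma$ is a linear map on $K(B')$. It commutes with étale base change. For $\xi\in K(B)$,
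$$\operatorname{ch}_n\Phi(\xi)=[\Gamma(\xi)]\in H^{2n}(Y).\tag{3.3}$$

**Lemma 3.4.** *Let $B'$ be as in Theorem 2.4 (iii). In $K(B')$, the class $\xi_a$ is a sum of direct images of equivariant vector bundles on the subvarieties $Z_S=\bigcap_{e\in S}Z_e$ with $|S|=r$.*

*Proof.* Since $f$ is Lagrangian, the composite $\Omega_Y\cong T_Y\to f^*T_B$ factors through a map $\Omega_{Y/B}\to f^*T_B$. This map is equivariant on the smooth fibres, where it is a map of trivial bundles on an abelian variety. As its target is locally free and $J\times_BY$ is integral, it is equivariant everywhere.

The normal form in Theorem 2.4 (iii) shows that $\Omega_{Y'/B'}$ is torsion free, so the map is injective over $B'$. It also shows that the differentials $dt_e$ identify the cokernel with $\bigoplus_e\mathcal O_{Z_e}$. Thus
$$E=-\sum_e[\mathcal O_{Z_e}]\in K(B').\tag{3.5}$$

Let $\iota_e$ be the inclusion of $Z_e$ and $N_e^\vee$ its conormal bundle. The function $t_e$ gives an invariant section of $\operatorname{Sym}^2N_e^\vee$, whose two linear factors span the two summands of $N_e^\vee$. Since $J$ has connected fibres, it preserves each summand, and $t_e$ trivializes their tensor product. So $N_e^\vee=\ell_e\oplus\ell_e^{-1}$ for an equivariant line bundle $\ell_e$.

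For $F$ as in Definition 3.1 (i), the quotient $F/(2-\ell-\ell^{-1})$ is a Laurent polynomial. Let $F[e]$ be the direct image under $\iota_e$ of its value at $\ell_e$.

For $j$ copies of $\mathcal O_{Z_e}$ there is a canonical isomorphism
$$\mathcal Tor_i(\mathcal O_{Z_e},\dots,\mathcal O_{Z_e})\cong\textstyle\bigwedge^i(N_e^\vee\otimes V_j),$$
where $V_j$ is the standard representation of $S_j$, of dimension $j-1$. The case $j=2$ gives $F[e]\cdot F'[e]=(FF')[e]$. Taking the trace of the $j$-cycle gives
$$\psi^j[\mathcal O_{Z_e}]=\iota_{e*}\prod_{\zeta^j=1,\ \zeta\ne1}(1-\zeta\ell_e)(1-\zeta\ell_e^{-1})=(2-\ell^j-\ell^{-j})[e].$$
Together with (3.5), this yields $\Psi(F)=\sum_eF[e]$. By (2.2),
$$\xi_a=\sum_{e_1,\dots,e_r\ \text{distinct}}F_{a_1}[e_1]\cdots F_{a_r}[e_r].$$
The $Z_e$ meet transversally. So each summand is the direct image of the vector bundle $\bigotimes_i(\ell_{e_i}^{a_i}\oplus\ell_{e_i}^{-a_i})$ on $Z_{\{e_1,\dots,e_r\}}$. $\square$

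**Lemma 3.6.** *The cycle $(-1)^d\,\Gamma(\xi_a)$ is effective or zero.*

*Proof.* By Lemma 3.2, every component of $\Gamma(\xi_a)$ meets $f^{-1}(U)$. So its multiplicity can be computed over some $B'$ as in Theorem 2.4 (iii). By Lemma 3.4, it suffices to consider $\mathcal K=\Phi(\mathcal W)$, where $\mathcal W$ is an equivariant vector bundle on $Z=Z_S$ and $|S|=r$. We show that $\mathcal K$ has cohomology only in degree $d$ at the generic point of each $n$-dimensional component of its support.

The variety $Z$ is smooth of dimension $2d$, and its nonempty fibres over $B'$ have dimension $d$. We have $\mathcal K=R\mathrm{pr}_{2*}\mathcal M$, where
$$\mathcal M=\mathrm{pr}_1^*\mathcal W\otimes\mathcal P|_{Z\times_{B'}Y'} .$$
Hence $\mathcal H^i(\mathcal K)=0$ for $i>d$.

The sheaf $\mathcal M$ is flat over $Z$ with Cohen–Macaulay fibres of dimension $n$. So it is Cohen–Macaulay of dimension $2d+n$, and its Grothendieck dual is $\mathcal M'[2d+n]$ for a sheaf $\mathcal M'$. By duality,
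$$R\mathcal Hom(\mathcal K,\omega_{Y'})=R\mathrm{pr}_{2*}\mathcal M'[2d-n].$$
This complex has no cohomology in degrees greater than $n-d$.

At the generic point in question, the local ring of $Y'$ is regular of dimension $n$ and the modules $\mathcal H^i(\mathcal K)$ have finite length. There the cohomology of the dual complex in degree $n-i$ is $\mathcal Ext^n(\mathcal H^i(\mathcal K),\omega_{Y'})$, which has the same length as $\mathcal H^i(\mathcal K)$. So $\mathcal H^i(\mathcal K)$ vanishes there for $i<d$ as well. $\square$

**Theorem 3.7.** *For all real $a_1,\dots,a_r$,*
$$V(a):=\sum_{|k|=n}M(k)\prod_{i=1}^r\frac{a_i^{2k_i-2}}{(2k_i-2)!}\ \ge\ 0 .$$

*Proof.* By homogeneity and continuity we may assume that $a\in\mathbb Z^r$. We study $\xi_{Na}$ as the integer $N$ tends to infinity.

After forgetting the action, $E=[T_Y]-f^*[T_B\oplus\Omega_B]$ is self-dual of rank zero. Put $p_j(E)=(-1)^j(2j)!\operatorname{ch}_{2j}(E)/2$. If $F(e^x)=\sum_{j\ge1}F^{(j)}(-x^2)^j$, then $\operatorname{ch}\Psi(F)=\sum_jF^{(j)}p_j(E)$. It follows that
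$$\operatorname{ch}\xi_{Na}=\sum_{|k|\le n}\ \prod_iF_{Na_i}^{(k_i)}\cdot\sum_\rho\mu(\rho)\prod_{I\in\rho}p_{k_I}(E).\tag{3.8}$$

The coefficient $F_{Na_i}^{(j)}$ is a polynomial in $N$ of degree at most $2j-2$. Its coefficient of $N^{2j-2}$ is $2(-1)^{j-1}a_i^{2j-2}/(2j-2)!$. So the terms of (3.8) with $|k|<n$ are $o(N^{2d})$. The terms with $|k|=n$ lie in top degree, and in them we may replace $E$ by $T_Y$ by Theorem 2.4 (i). Using (2.3), we obtain
$$\lim_{N\to\infty}N^{-2d}\operatorname{ch}\xi_{Na}=(-1)^d\,2^r\,V(a)\,[\mathrm{pt}].$$

By Grothendieck–Riemann–Roch, $\operatorname{ch}\Phi(\xi)$ is a linear function of $\operatorname{ch}\xi$. The transform of a point on a smooth fibre $Y_b$ is a line bundle on $Y_b$. So (3.3) gives
$$\lim_{N\to\infty}N^{-2d}\,\big[(-1)^d\,\Gamma(\xi_{Na})\big]=2^r\,V(a)\,[Y_b].$$
Now intersect with the $n$-th power of an ample class and apply Lemma 3.6. $\square$

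## 4. Asymptotics and positivity of the monomial numbers

In this section we find the leading term of $P(k)$ for fixed $r$ and deduce Theorem 1.1. We first express $P(k)$ through the hook moments $H_j(\lambda)=\sum_{\square\in\lambda}h(\square)^{2j}$.

**Lemma 4.1.** *We have*
$$P(k)=\sum_\rho\prod_{I\in\rho}24\,[q^{k_I}]\,\kappa(H_{k_i}:i\in I).$$

*Proof.* For a smooth projective surface $\Sigma$, define $p_j$ on $\Sigma^{[n]}$ in terms of $\operatorname{ch}_{2j}$ as in the introduction, and put
$$\mathcal Z(\Sigma)=\sum_nq^n\int_{\Sigma^{[n]}}\exp\Big(\sum_js_jp_j\Big).$$
By [EGL], $\log\mathcal Z(\Sigma)$ is a universal linear function of $c_1(\Sigma)^2$ and $c_2(\Sigma)$.

Let $\mathcal G(w_1,w_2)$ be the logarithm of the same series for $\mathbb C^2$ with torus weights $w_1,w_2$, defined by localization. At the fixed point indexed by a partition, a box with arm $a$ and leg $l$ contributes the tangent weights $(a+1)w_1-lw_2$ and $-aw_1+(l+1)w_2$.

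For toric $\Sigma$, the logarithm of the equivariant series is the sum of $\mathcal G$ over the fixed points of $\Sigma$. The equivariant series has no terms of negative degree in the weights. So the degree zero part of its logarithm is $\log\mathcal Z(\Sigma)$.

Consider the coefficient in $\mathcal G$ of a monomial $q^ms_{j_1}\cdots s_{j_t}$ with $\sum j_i=m$. It has degree zero, so it is a rational function $\varphi(z)$ of $z=w_1/w_2$. It satisfies $\varphi(z)=\varphi(1/z)$, and its poles lie in $[0,\infty]$. Taking $\Sigma=\mathbb P^1\times\mathbb P^1$ and $\Sigma=\mathbb P^2$ shows that
$$\varphi(z)+\varphi(-z)\qquad\text{and}\qquad\varphi(z)+\varphi(1-z)+\varphi(1-1/z)$$
are constant. By the first relation, $\varphi$ is a constant plus a combination of the $z^j+z^{-j}$ with $j$ odd. Letting $z\to\infty$ in the second shows that only $j=1$ occurs. Thus $\varphi=\alpha(z+2+z^{-1})+\beta$, and its sum over the fixed points is $\alpha c_1^2+\beta c_2$. These two surfaces determine the universal linear function, so its value on a K3 surface is $24\beta=24\varphi(-1)$.

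Finally, at $w_1=-w_2=\sqrt{-1}$ the tangent weights are $\pm\sqrt{-1}\,h(\square)$. So there $\mathcal G$ is $q$ plus the cumulant generating function of the $H_j$. The lemma follows by exponentiating. $\square$

**Definition 4.2.** (i) Take $r$ labelled edges, each with two labelled halves. A *graph* is a partition of the $2r$ half-edges into vertices $v$, together with genera $g_v\in\{0,1\}$. It is *admissible* if in each connected component the first Betti number plus the sum of the genera is $1$. We write $m_v$ for the valence of $v$, and $c(G)$ for the number of components of a graph $G$.

(ii) For $j\ge1$ and $-2\le b\le2j$, put
$$\gamma_j=\binom{2j}j^2,\qquad\nu_j(b)=\frac{(2j)!}2\,w(b)\,w(2j-2-b).$$

(iii) Given integers $-2\le b_e\le2k_e$, put $b_e$ on the first half of the edge $e$ and $2k_e-2-b_e$ on the second. Let $b(v)$ be the list of numbers on the half-edges at $v$, and put
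$$T_G(k)=\sum_{b}\ \prod_e(-1)^{b_e}\nu_{k_e}(b_e)\prod_vQ_{g_v}(b(v)).$$

**Lemma 4.3.** *We have $P(k)=\sum_G24^{c(G)}T_G(k)$, summed over the admissible graphs with $r$ edges.*

*Proof.* Put $\varsigma=2\sinh(z/2)$ and $C(z)=\sum_{(i,j)\in\lambda}e^{z(j-i)}$. Then $\mathbf e_\lambda(z)=\varsigma^{-1}+\varsigma C(z)$. The standard formula for the tangent character at a monomial ideal reads
$$\sum_\square\big(e^{zh(\square)}+e^{-zh(\square)}\big)=C(z)+C(-z)+\varsigma^2C(z)C(-z)=-\mathbf e_\lambda(z)\mathbf e_\lambda(-z)-\varsigma^{-2}.$$
Hence, up to an additive constant,
$$H_j=\frac{(2j)!}2\sum_{b+b'=2j-2}(-1)^b\,\tau_b\tau_{b'}.$$
The constant does not affect positive powers of $q$ in any cumulant.

Substitute this into Lemma 4.1. By the formula of Leonov and Shiryaev [LS], a cumulant of $s$ products $\tau_b\tau_{b'}$ is a sum over the partitions of the $2s$ factors that give connected graphs. Each term is the product of the cumulants at the vertices. Expand these by Theorem 2.7. A term with edge set $I$ and $t$ vertices has $q$-degree
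$$k_I-|I|+t-\sum_vg_v .$$
This equals $k_I$ exactly when $(|I|-t+1)+\sum_vg_v=1$, which is admissibility. $\square$

For a graph $G$, put $\epsilon(G)=\sum_D(-1)^{|D|}$, where $D$ runs over the sets of edges having an even number of half-edges at every vertex. For positive $x=(x_1,\dots,x_s)$, put $x_e$ on both halves of the edge $e$ and define
$$L(x)=\sum_G24^{c(G)}\epsilon(G)\prod_e\frac{x_e^2}8\prod_vW_{g_v,m_v}(x(v)),\tag{4.4}$$
summed over the admissible graphs with $s$ edges. This is a rational function with rational coefficients, regular for positive $x$. For $s=1$, the loop has $\epsilon=0$ and the other two graphs give
$$L(x)=2\cdot24\cdot\frac{x^2}8\cdot\frac x{24}\cdot\frac4{x^2}=x.\tag{4.5}$$

**Proposition 4.6.** *Suppose that $n\to\infty$ and $k/n\to x\in\Delta_r$. Let $x^+$ be the vector of nonzero entries of $x$. Then*
$$\frac{P(k)}{n^r\prod_e\gamma_{k_e}}\longrightarrow L(x^+).$$

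*Proof.* We first estimate the weights $\nu_j$. For $0\le b\le2j-2$,
$$\nu_j(b)=\frac{(2j)!}{2\,(j-1)!^2}\binom{j-1}{\lfloor b/2\rfloor}\binom{j-1}{\lceil b/2\rceil}.$$
The remaining nonzero values are $\nu_j(-2)=\nu_j(2j)=\sqrt{\gamma_j}/2$. By Vandermonde's identity, the sums over the even and the odd $b$ in $[0,2j-2]$ are
$$\frac{j^3\gamma_j}{4(2j-1)}\qquad\text{and}\qquad\frac{j^2(j-1)\gamma_j}{4(2j-1)}.\tag{4.7}$$
Both are asymptotic to $j^2\gamma_j/8$. For fixed $\delta>0$, the tail bound for binomial coefficients shows that the sum over $|b-j|>\delta j$ is exponentially small compared with $\gamma_j$.

Next we bound each $T_G$. Let $K_v$ be the largest $k_e$ among the edges at $v$. Theorem 2.7 gives
$$Q_g(b)=O\big((3+\max_ib_i)^{3g-3+m}\big).$$
If the exponent is nonnegative, this is $O(K_v^{3g-3+m})$ at the vertex $v$. If it is negative, the same bound holds with an extra factor $(1+K_v/(3+b))^2$, where $b$ is the number on a half-edge at $v$ of an edge with $k_e=K_v$. By the tail bound, these extra factors change the sum over each edge by at most a bounded factor. Hence
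$$T_G(k)=O\Big(\prod_ek_e^2\gamma_{k_e}\prod_vK_v^{3g_v-3+m_v}\Big).$$

Each component of $G$ either is a tree with one vertex of genus one, or has one cycle and no vertex of genus one. In the first case orient the edges towards that vertex. In the second case orient the cycle cyclically, and orient the other edges towards the cycle. Then every vertex of genus zero is the tail of exactly one edge, no vertex of genus one is a tail, and $v$ is the head of $m_v-1+g_v$ edges. So the last estimate becomes
$$\frac{T_G(k)}{n^r\prod_e\gamma_{k_e}}=O\Bigg(\prod_e\Big(\frac{k_e}{K_{\mathrm{tail}(e)}}\Big)^2\cdot\frac{K_{\mathrm{head}(e)}}n\Bigg).\tag{4.8}$$

Call an edge *large* if $x_e>0$ and *small* otherwise. Every fraction on the right of (4.8) is at most $1$. So the product tends to zero unless every head meets a large edge and no tail of a small edge meets a large edge. In that case the tail of a small edge is not a head, so it is a univalent vertex of genus zero. Thus the only graphs that can contribute are obtained from an admissible graph $G'$ on the large edges by attaching each small edge, as a pendant edge, to a vertex of $G'$.

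It remains to evaluate these contributions. On a large edge we may assume $b_e=k_e+o(n)$, and on a small edge $b_e=o(n)$. Let $v$ be a vertex of valence $m$ in $G'$ which receives $j$ small edges. Whenever the numbers at $v$ are nonnegative with even sum, Theorem 2.7 and (2.6) give, uniformly,
$$Q_{g_v}(b(v))=n^{3g_v-3+m+j}\big(\sigma_v^{\,j}\,W_{g_v,m}(x(v))+o(1)\big),$$
where $\sigma_v$ is half the sum of the entries of $x(v)$.

The numbers on a pendant edge must be even. Its sum, including the weight of its univalent end, consists of positive terms and equals
$$\frac{(2k_e)!}2\sum_{u+u'=k_e}\frac1{u!^2\,u'!^2}=\frac{\gamma_{k_e}}2 .$$
Either half of the edge may be attached to $G'$, and $\sum_v\sigma_v=1$. So summing over all attachments of a small edge gives the factor $n\gamma_{k_e}$.

Finally, by (4.7), the sums over the large edges give $\epsilon(G')\prod_e(k_e^2\gamma_{k_e}/8)$ to leading order. Summing over $G'$ and dividing by $n^r\prod_e\gamma_{k_e}$ yields (4.4). $\square$

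For $x\in\Delta_r$, let $A=\{i\mid x_i>0\}$ and define
$$\Lambda_r(x)=\sum_{\rho}\mu(\rho)\,\pi^{|A|-|\rho|}\,L(x_\rho)\,\frac{\prod_{i\in A}x_i}{\prod_{I\in\rho}x_I},\tag{4.9}$$
where $\rho$ runs over the partitions of $A$ and $|\rho|$ is the number of blocks. For example, $\Lambda_1=1$ and $\Lambda_2=1-(1+\pi)x_1x_2+6x_1^2x_2^2$.

**Proposition 4.10.** *The function $\Lambda_r$ is continuous, and as $n\to\infty$,*
$$\max_{|k|=n}\ \Bigg|\frac{M(k)}{n^r\prod_i\gamma_{k_i}}-\Lambda_r(k/n)\Bigg|\longrightarrow0 .$$

*Proof.* Let $k/n\to x$, and divide (2.3) by $n^r\prod_i\gamma_{k_i}$. The term indexed by $\rho$ is
$$\mu(\rho)\,\frac{P(k_\rho)}{\prod_{I\in\rho}n\gamma_{k_I}}\cdot\prod_{I\in\rho}\frac{n\gamma_{k_I}}{\prod_{i\in I}n\gamma_{k_i}} .$$
The first fraction converges by Proposition 4.6. For the factors of the last product we use $\gamma_j\sim16^j/(\pi j)$. The factor of a singleton is $1$. The factor of a block $I\subset A$ tends to $\pi^{|I|-1}\prod_{i\in I}x_i/x_I$. The factor of any other block is $O(\min_{i\in I}k_i/n)$ and tends to zero.

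So $M(k)/(n^r\prod_i\gamma_{k_i})\to\Lambda_r(x)$ along every sequence with $n\to\infty$ and $k/n\to x$. Every point of $\Delta_r$ is the limit of such a sequence. A diagonal argument gives continuity, and compactness of $\Delta_r$ then gives uniformity. $\square$

*Proof of Theorem 1.1.* The asymptotic formula is Proposition 4.10.

To prove $\Lambda_r\ge0$, let $a$ be an interior point of $\Delta_r$. Give the sequences $k$ with $|k|=n$ probabilities proportional to
$$\prod_i\frac{\gamma_{k_i}\,a_i^{2k_i-2}}{(2k_i-2)!}.$$
By Theorem 3.7, the expectation of $M(k)/(n^r\prod_i\gamma_{k_i})$ is nonnegative.

Compare these weights with the multinomial distribution with $2n-2r$ trials and probabilities $a$, evaluated at $(2k_i-2)_i$. That distribution gives the vectors with even entries the total mass
$$2^{-r}\sum_{\pm}(\pm a_1\pm\dots\pm a_r)^{2n-2r}\ge2^{-r}.$$
It gives exponentially small mass to those for which $k/n$ lies outside a fixed neighbourhood of $a$. The remaining factor $16^{-n}\prod_i\gamma_{k_i}$ lies between a constant multiple of $n^{-r}$ and $1$. So $k/n\to a$ in probability, and by Proposition 4.10 the expectation tends to $\Lambda_r(a)$. Hence $\Lambda_r\ge0$ on the interior of $\Delta_r$, and by continuity everywhere.

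Now let $x\in\Delta_r$ be rational, and put $s=|A|$. By (4.4) and (4.9), $\Lambda_r(x)$ is a polynomial in $\pi$ with rational coefficients. By (4.5), its coefficient of $\pi^{s-1}$ is
$$(-1)^{s-1}(s-1)!\prod_{i\in A}x_i\ne0 .$$
Since $\pi$ is transcendental, $\Lambda_r(x)\ne0$, and so $\Lambda_r(x)>0$. Together with Proposition 4.10, this proves (i).

On the interior of $\Delta_r$, the function $\Lambda_r$ is a nonzero rational function. So its zero set has measure zero, and the measure of the closed set $\{\Lambda_r\le\delta\}$ tends to zero with $\delta$. For fixed $\delta>0$ and large $n$, every $k$ with $M(k)\le0$ has $k/n$ in this set. The points $k/n$ equidistribute in $\Delta_r$, so the proportion of such sequences $k$ tends to zero. Each partition corresponds to between $1$ and $r!$ sequences, and (ii) follows. $\square$
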